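\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The two-term heat trace estimate]
{A short proof of the two-term heat trace estimate for non-local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the two-term trace estimate of Ba\~nuelos and Y{\i}ld{\i}r{\i}m Yolcu for fractional Schr\"odinger operators using the radial monotonicity of the free heat kernel in place of sharp kernel bounds and 3P-inequalities. The proof gives explicit constants, allows every H\"older exponent, and applies equally to mixed stable and relativistic stable processes.
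\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For small times, the trace of the difference between the heat semigroups of $-\Delta+V$ and $-\Delta$ is described by integrals of the potential. Van den Berg \cite{vdB} found the first two terms, with a bound on the remainder, for H\"older continuous $V$. For Schwartz potentials, Ba\~nuelos and S\'a Barreto \cite{BS} obtained all the coefficients by Fourier analysis. Smith and Zworski \cite{SZ} later showed that, for bounded potentials of compact support, the length of the expansion measures the Sobolev regularity of $V$. These works rely on exact Gaussian computations.

Such computations are not available for the fractional Laplacian $(-\Delta)^{\alpha/2}$, $0<\alpha<2$. The analogue of van den Berg's result for this operator is the main theorem of Ba\~nuelos and Y{\i}ld{\i}r{\i}m Yolcu \cite[Theorem 2.2]{BY}. They give two proofs, and the difficulty in both is to bound a moment of the stable bridge. They compare the bridge with the free process through the 5P-inequality of Bogdan and Jakubowski \cite{BJ}. That inequality comes from a 3P-inequality, which in turn comes from the sharp two-sided bounds for the stable density going back to Blumenthal and Getoor \cite{BG}. The heavy tails of the free process then restrict the H\"older exponent to $\gamma<\alpha$. Each of the other operators treated in \cite{BY} needs its own kernel bounds, 5P-inequality and moment computation. In later work, Acu\~na Valverde \cite{A} obtained further terms for Schwartz potentials by combining the Fourier transform with subordination. Acu\~na Valverde and Ba\~nuelos \cite{AB} proved the corresponding two-term estimate for the heat content, where only moments of the free process are needed.

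Our aim is to show that the bridge can be estimated directly, in two lines. Its density is a normalized product of two free densities. One of them absorbs the weight $|y|^d$, because it is radially decreasing, and the other integrates to one. This replaces the two-sided bounds, the 3P- and 5P-inequalities and the moments of the free process, for all the operators of \cite{BY} at once. It also removes the restriction $\gamma<\alpha$. The reduction to a bridge moment by the Feynman--Kac and Taylor formulas is that of \cite{vdB,BY}, which we shorten by integrating in space before averaging over paths. The pointwise bound we use for radially decreasing functions is classical. It is one of the radial lemmas in the appendix of Berestycki and Lions \cite{BL}, and Bogdan, Grzywny and Ryznar \cite{BGR} use monotonicity in a similar way to estimate L\'evy densities. Our contribution is its application to the bridge in \eqref{moment}.

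\section{Stable bridges, statement of results}\label{sec:statement}

We first fix notation and recall the standard facts behind the definition of the trace. Let $d\geq1$ and $0<\alpha\leq2$, and let $v_d$ be the volume of the unit ball in $\bR^d$. The semigroup of $H_0=(-\Delta)^{\alpha/2}$ is convolution with the probability density
\begin{equation}\label{density}
p_t(x)=\frac1{(2\pi)^d}\int_{\bR^d}e^{-ix\cdot\xi}e^{-t|\xi|^\alpha}\,d\xi
=\int_0^\infty\frac{e^{-|x|^2/(4u)}}{(4\pi u)^{d/2}}\,\eta_t(du)
\end{equation}
of the symmetric $\alpha$-stable process $X$. Here $\eta_t$ is the probability measure on $(0,\infty)$ with Laplace transform $e^{-t\lambda^{\alpha/2}}$; see \cite[Chapter 5]{SSV}. The second expression shows that $p_t(x)$ is a decreasing function of $|x|$. The first gives $p_t(0)=(2\pi)^{-d}v_d\Gamma(1+d/\alpha)t^{-d/\alpha}$. We denote by
\begin{equation}\label{radius}
r_t=\bigl(v_d\,p_t(0)\bigr)^{-1/d}
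\end{equation}
the radius of a ball of volume $1/p_t(0)$. Thus
\begin{equation}\label{kappa}
r_t=\kappa\,t^{1/\alpha},\qquad\text{where}\quad
\kappa=\kappa_{\alpha,d}=2\pi\bigl(v_d^2\,\Gamma(1+d/\alpha)\bigr)^{-1/d}.
\end{equation}

Fix $t>0$. Throughout, $E$ is the expectation for the bridge of $X$ from $0$ to $0$ in time $t$. By the definition of the bridge and the symmetry of the densities,
\begin{equation}\label{bridge}
Ef(X_s)=\frac1{p_t(0)}\int_{\bR^d}f(y)\,p_s(y)\,p_{t-s}(y)\,dy
\end{equation}
for $0<s<t$ and Borel $f\geq0$. The bridge from $x$ to $x$ is the translate $x+X_s$.

Let $V\in L^1(\bR^d)\cap L^\infty(\bR^d)$ be real, and choose a Borel version with $|V|\leq\|V\|_\infty$ everywhere. Put $H=H_0+V$. By the Feynman--Kac formula (see, for example, \cite{DC}), the kernel of $e^{-tH}$ is given on the diagonal by
\[
p_t^H(x,x)=p_t(0)\,Ee^{-A(x)},\qquad A(x)=\int_0^tV(x+X_s)\,ds.
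\]
As in \cite{BY}, the trace is the integral of the kernel over the diagonal, so the quantity to be estimated is
\begin{equation}\label{trace}
\cT(t)=\frac{\Tr(e^{-tH}-e^{-tH_0})}{p_t(0)}
=\int_{\bR^d}E\bigl(e^{-A(x)}-1\bigr)\,dx .
\end{equation}
From now on, integrals without limits are over $\bR^d$. The two-term remainder is
\begin{equation}\label{remainder}
\cR(t)=\cT(t)+t\int V\,dx-\frac{t^2}2\int V^2\,dx .
\end{equation}

The following two theorems contain Theorems 2.1 and 2.2 of \cite{BY}. The first covers both parts of \cite[Theorem 2.1]{BY}, since $\int V\,dx=-\|V\|_1$ when $V\leq0$. The second is the main result. It is proved in \cite{BY} under the additional assumption $\gamma<\alpha<2$, with the H\"older constant $M$ absorbed into an unspecified constant; see Remark \ref{rem:M}.

\begin{theorem}\label{thm1}
If $V\in L^1(\bR^d)\cap L^\infty(\bR^d)$, then for every $t>0$,
\begin{equation}\label{oneterm}
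0\leq\cT(t)+t\int V\,dx\leq\frac{t^2}2\,\|V\|_1\|V\|_\infty\,e^{t\|V\|_\infty}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $0<\alpha\leq2$ and $0<\gamma\leq1$. Let $V\in L^1(\bR^d)\cap L^\infty(\bR^d)$ satisfy $|V(x)-V(y)|\leq M|x-y|^\gamma$ for all $x,y\in\bR^d$. Then for every $t>0$,
\begin{equation}\label{twoterm}
|\cR(t)|\leq\|V\|_1\Bigl(\frac{t^3}6\,\|V\|_\infty^2\,e^{t\|V\|_\infty}
+M\kappa^\gamma\,t^{2+\gamma/\alpha}\Bigr).
\end{equation}
In particular, when $\gamma\leq\alpha$ we have, as $t\downarrow0$,
\[
\Tr(e^{-tH}-e^{-tH_0})
=p_t(0)\Bigl(-t\int V\,dx+\frac{t^2}2\int V^2\,dx+\mathcal O(t^{2+\gamma/\alpha})\Bigr).
\]
\end{theorem}

The proofs occupy \S\ref{sec:proof}. The mixed stable and relativistic operators are treated in \S\ref{sec:other}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
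Put $b=t\|V\|_\infty$. For each fixed path, $A/t$ is an average of translates of $V$. Hence
\begin{equation}\label{pathwise}
\int A\,dx=t\int V\,dx,\qquad\|A\|_1\leq t\|V\|_1,\qquad|A|\leq b .
\end{equation}
By Taylor's formula,
\[
0\leq e^{-A}-1+A\leq\tfrac12\,be^b|A| .
\]
Integrating in $x$ and then taking the expectation gives \eqref{oneterm}. The same bounds show that $e^{-A}-1$ is jointly integrable in $x$ and the path, so the order of integration in \eqref{trace} is immaterial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
On the ball $\{z:|z|\leq|y|\}$ the probability density $p_s$ is at least $p_s(y)$. Therefore $v_d|y|^dp_s(y)\leq1$, and \eqref{bridge} gives
\begin{equation}\label{moment}
E|X_s|^d=\frac1{p_t(0)}\int|y|^dp_s(y)\,p_{t-s}(y)\,dy
\leq\frac1{v_d\,p_t(0)}\int p_{t-s}(y)\,dy=r_t^d
\end{equation}
for $0<s<t$. Since $\gamma\leq1\leq d$, Jensen's inequality yields $E|X_s|^\gamma\leq r_t^\gamma$. By the H\"older condition,
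\begin{equation}\label{freeze}
E\|A-tV\|_\infty\leq M\int_0^tE|X_s|^\gamma\,ds\leq Mt\,r_t^\gamma .
\end{equation}

Taylor's formula, taken one order further, gives
\begin{equation}\label{taylor}
\bigl|e^{-A}-1+A-\tfrac12A^2\bigr|\leq\tfrac16\,b^2e^b|A| ,
\end{equation}
and factoring the difference of squares gives
\[
\bigl|\tfrac12A^2-\tfrac12t^2V^2\bigr|\leq\tfrac12\bigl(|A|+t|V|\bigr)\|A-tV\|_\infty .
\]
We add these two inequalities, integrate in $x$ using \eqref{pathwise}, and take the expectation using \eqref{freeze}. The result is
\begin{equation}\label{general}
|\cR(t)|\leq t\|V\|_1\bigl(\tfrac16\,b^2e^b+Mt\,r_t^\gamma\bigr).
\end{equation}
As $r_t=\kappa t^{1/\alpha}$, this is \eqref{twoterm}.
\end{proof}

The next two remarks concern the form of the statement and are not used in any proof.

\begin{remark}\label{rem:M}\upshape
The factor $M$ appears in the proofs in \cite{BY} but is not displayed in the theorems there. Their constants must be understood to depend on it. To see this, suppose that
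\[
|\cR(t)|\leq C\|V\|_1\bigl(t^3\|V\|_\infty^2e^{t\|V\|_\infty}+t^{2+\gamma/\alpha}\bigr)
\]
with $C$ independent of $t$ and of the H\"older potential $V$. Take $V(x)=\varphi(nx)$, where $\varphi(x)=\max\{1-|x|,0\}$. For $0<u<s<t$ the pair $(X_u,X_s)$ has a density, so $X_u\neq X_s$ almost surely. By bounded convergence,
\[
n^dE\int A^2\,dx=\int_0^t\!\!\int_0^tE\int\varphi(x)\,\varphi\bigl(x+n(X_s-X_u)\bigr)\,dx\,du\,ds\longrightarrow0
\]
as $n\to\infty$. Together with \eqref{taylor}, the supposed bound would then give
\[
\tfrac12t^2\|\varphi\|_2^2\leq\|\varphi\|_1\bigl((C+\tfrac16)t^3e^t+Ct^{2+\gamma/\alpha}\bigr),
\]
which is false for small $t$.
\end{remark}

\begin{remark}\upshape
When $\gamma>\alpha$, the cubic term dominates in \eqref{twoterm} for small $t$, and it is better not to expand the exponential. The function $F(z)=e^{-z}-1+z$ satisfies $|F'(z)|\leq e^b|z|$ on $[-b,b]$, so
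\[
|F(A)-F(tV)|\leq\tfrac12e^b\bigl(|A|+t|V|\bigr)\|A-tV\|_\infty .
\]
Now \eqref{pathwise} and \eqref{freeze} give
\[
\Bigl|\cT(t)-\int\bigl(e^{-tV}-1\bigr)\,dx\Bigr|
\leq M\kappa^\gamma\|V\|_1\,e^{t\|V\|_\infty}\,t^{2+\gamma/\alpha}.
\]
Thus H\"older continuity alone yields all the terms $\frac{(-t)^k}{k!}\int V^k\,dx$ with $1\leq k<2+\gamma/\alpha$. For Schwartz potentials, compare \cite{A}.
\end{remark}

\section{Extension to mixed stable and relativistic operators}\label{sec:other}

Let $\Phi$ be a Bernstein function with $\Phi(0)=0$, that is, the Laplace exponent of a subordinator. Assume that $e^{-t\Phi(|\xi|^2)}$ is integrable for every $t>0$, and let $H_0=\Phi(-\Delta)$. Formula \eqref{density} holds with $\Phi(|\xi|^2)$ in place of $|\xi|^\alpha$ and with $\eta_t$ the law of the subordinator at time $t$. The kernel $p_t$ is therefore radially decreasing. The bridge and the Feynman--Kac formula are as before, and we define $r_t$, $\cT$ and $\cR$ by \eqref{radius}, \eqref{trace} and \eqref{remainder}, using this kernel throughout.

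Stability entered the two proofs in \S\ref{sec:proof} only in the final substitution $r_t=\kappa t^{1/\alpha}$. So \eqref{oneterm} and \eqref{general} hold for all these operators. To bound $r_t$ we need only a lower bound for
\begin{equation}\label{diagonal}
p_t(0)=\frac1{(2\pi)^d}\int e^{-t\Phi(|\xi|^2)}\,d\xi .
\end{equation}

For the sum of an $\alpha$-stable process and $a$ times an independent $\beta$-stable process, $\Phi(|\xi|^2)=|\xi|^\alpha+a^\beta|\xi|^\beta$. Put $L=\max\{t^{1/\alpha},at^{1/\beta}\}$. On the ball $|\xi|\leq1/L$ the integrand in \eqref{diagonal} is at least $e^{-2}$. Hence $p_t(0)\geq e^{-2}v_d(2\pi L)^{-d}$, which means that
\[
r_t\leq c_dL,\qquad c_d=2\pi(e/v_d)^{2/d}.
\]
Inserting this in \eqref{general} proves the following form of \cite[Theorem 5.1]{BY}, without the restriction $\gamma<\beta$ imposed there.

\begin{theorem}\label{thm3}
Let $H_0=(-\Delta)^{\alpha/2}+a^\beta(-\Delta)^{\beta/2}$, where $a\geq0$ and $0<\beta<\alpha\leq2$. If $V$, $M$ and $\gamma$ are as in Theorem \ref{thm2}, then for every $t>0$,
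\[
|\cR(t)|\leq\|V\|_1\Bigl(\frac{t^3}6\,\|V\|_\infty^2\,e^{t\|V\|_\infty}
+Mc_d^\gamma\bigl(t^{2+\gamma/\alpha}+a^\gamma t^{2+\gamma/\beta}\bigr)\Bigr).
\]
In particular, $\cR(t)=\mathcal O(t^{2+\gamma/\alpha})$ as $t\downarrow0$ when $\gamma\leq\alpha$.
\end{theorem}

For the relativistic $\alpha$-stable process of mass $m$, the exponent is $\Phi(\lambda)=(\lambda+m^{2/\alpha})^{\alpha/2}-m$. Since $\lambda\mapsto\lambda^{\alpha/2}$ is increasing and subadditive,
\[
|\xi|^\alpha-m\leq\Phi(|\xi|^2)\leq|\xi|^\alpha .
\]
The integral \eqref{diagonal} is thus finite and at least as large as in the stable case, so $r_t\leq\kappa t^{1/\alpha}$. From \eqref{general} we obtain \cite[Theorem 5.2]{BY}, now for all times rather than $t\leq1$, and with a constant that does not depend on the mass.

\begin{theorem}\label{thm4}
Let $H_0=(m^{2/\alpha}-\Delta)^{\alpha/2}-m$, where $m\geq0$ and $0<\alpha<2$. If $V$, $M$ and $\gamma$ are as in Theorem \ref{thm2}, then \eqref{twoterm} holds for every $t>0$, with $\kappa$ given by \eqref{kappa}. In particular, $\cR(t)=\mathcal O(t^{2+\gamma/\alpha})$ as $t\downarrow0$ when $\gamma\leq\alpha$.
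\end{theorem}

\end{document}
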